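# Power-of-d-choices with memory: a short proof of the Anselmi–Dufour theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anselmi and Dufour found the fluid limit of power-of-$d$ load balancing when the dispatcher remembers its last observation of every server. The drift is discontinuous, and their proof analyses the finite system on each face of the boundary in turn. We replace that analysis by two observations. The routing rule is a system of bilinear identities, so it passes to the limit. The limiting identities then determine the drift by a one-step recursion. We also give short proofs of their other two theorems, on the fixed point and on global stability.

## 1. The model and the theorems

Fix $0<\lambda<1$ and integers $d\ge1$, $I\ge2$, and put $\delta=\lambda d$. Jobs arrive as a Poisson process of rate $\lambda N$ to $N$ servers. Service times are independent and exponential with mean one, and each server holds at most $I$ jobs.

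A server has *type* $(i,j)$ if it holds $i$ jobs and the dispatcher's record for it is $j$. The set of types is $\mathcal T=\{(i,j):0\le i\le j\le I\}$, and *column $j$* is the set of types with record $j$. At each arrival the dispatcher does two things.

1. It samples $d$ servers one after another, uniformly with replacement. A sampled server of type $(i,j)$ becomes $(i,i)$.
2. It sends the job to a uniformly chosen server of least record. That server's type changes from $(i,j)$ to $\sigma(i,j)=(\min(i+1,I),\min(j+1,I))$.

Let $X^N_s(t)$ be the fraction of servers of type $s$. Then $X^N$ is a Markov chain in the simplex $\mathcal S$ of probability vectors on $\mathcal T$. For $x\in\mathcal S$ write
$$v_i=\sum_j x_{ij},\qquad w_j=\sum_i x_{ij},\qquad m=m(x)=\min\{j:w_j>0\}.$$

### The fluid equation

Let $e_s$ be the unit vectors of $\mathbb R^{\mathcal T}$. Define linear maps
$$Lx=\sum_{(i,j):\,i\ge1}x_{ij}(e_{i-1,j}-e_{ij})+\delta\sum_{(i,j)}x_{ij}(e_{ii}-e_{ij}),\qquad Ba=\sum_s a_s(e_{\sigma(s)}-e_s).$$
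Here $Lx$ describes service and sampling, and $Ba$ describes sending jobs to type $s$ at rate $a_s$. In coordinates, reading entries with a negative index as zero,
$$\begin{aligned}(Lx+Ba)_{ij}={}&1_{i<j}\,x_{i+1,j}-(1_{i>0}+\delta)x_{ij}+1_{i=j}\,\delta v_i\\&-a_{ij}+a_{i-1,j-1}+1_{j=I}\,a_{i-1,I}+1_{i=I}\,a_{II}.\end{aligned}\tag{1}$$

Put $\rho_{-1}=\lambda$ and, for $j\ge0$,
$$c_j=\delta(v_0+\dots+v_j),\qquad \rho_j=\lambda-(c_0+\dots+c_j)=\lambda-\delta\sum_{i\le j}(j+1-i)v_i,$$
$$\mathcal R_j=\max(\rho_j,0)\,1_{j<m},\qquad \mathcal G_j=c_j\,1_{j<m,\ \rho_j\ge0}.$$
With the convention $0/0=0$, the *drift* is $b(x)=Lx+B\hat a(x)$, where
$$\hat a_{00}=\lambda-\mathcal R_0,\qquad \hat a_{ij}=\mathcal R_{j-1}\frac{x_{ij}}{w_j}+1_{i=j}\,\mathcal G_j\quad(j\ge1).\tag{2}$$
This is exactly the drift of [1, Definition 1]. Substituting (2) into (1) gives the five formulas displayed there, for the cases $(0,0)$, $i<j$, $(1,1)$, $1<i=j<I$ and $(I,I)$.

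A *fluid solution* is an absolutely continuous path $x:[0,\infty)\to\mathcal S$ with $\dot x=b(x)$ almost everywhere. A *fixed point* is an $x\in\mathcal S$ with $b(x)=0$.

**Theorem 1 (fluid limit).** *Let the chains $X^N$ be defined on one probability space, with arbitrary initial states. Almost surely, every subsequence of $(X^N)$ has a further subsequence that converges uniformly on compact time intervals, and every such limit is a fluid solution.*

In particular, if $X^N(0)\to x^0$ almost surely, then almost surely every limit point on $[0,T]$ is a fluid solution started at $x^0$. So fluid solutions exist from every $x^0\in\mathcal S$.

**Theorem 2 (fixed point).** *Let $j^\star=\lfloor-\log(1-\lambda)/\log(1+\delta)\rfloor$ and assume $I>j^\star$. There is exactly one fixed point $x^\star$. It is supported on columns $j^\star$ and $j^\star+1$, and*
$$\delta x^\star_{0,j^\star}=(1+\delta)(1-\lambda)-(1+\delta)^{-j^\star},\qquad x^\star_{0,j^\star}+x^\star_{0,j^\star+1}=1-\lambda.$$

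**Theorem 3 (global stability).** *Let $\lambda<1-1/d$ and $0<\beta<\min(1,\delta)$. There is a constant $\alpha=\alpha(\lambda,d,I,\beta)$ such that every fluid solution satisfies $\|x(t)-x^\star\|_1\le\alpha e^{-\beta t}$ for all $t\ge0$.*

The same bound then holds in the Euclidean norm.

## 2. Previous work and what is new

The three theorems are due to Anselmi and Dufour [1, Theorems 1–3], and I know of no other proof of them. Van der Boor, Borst and van Leeuwaarden [2] give fluid equations and a fixed point for a close variant, in which each server reports its state at rate $\delta$.

Theorem 1 is the main technical result of [1]. Its proof there uses twelve lemmas and three appendices. It studies the fraction of arrivals in a window $[t,t+\epsilon]$ that find columns $0,\dots,j$ empty. By induction on $j$, it shows that this fraction converges as $N\to\infty$ and then $\epsilon\to0$, and computes the limit. Further arguments divide these arrivals among the types.

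The contribution of this paper is the proofs.

- **Theorem 1** (Sections 3 and 4). We take a single weak limit of the whole vector of routing rates. Bilinearity carries the routing rule to the limit, and one algebraic lemma identifies all the rates. There are no iterated limits, and the probabilistic argument has no boundary cases.
- **Theorem 2** (Section 5). The record minus the queue length has a geometric tail up to level $m$, and this forces $m=j^\star$. Existence comes from the stationary law of a finite Markov chain.
- **Theorem 3** (Section 6). A sign argument confines the nonlinear behaviour to one bounded time interval. It replaces the explicit integration of the linear system in [1].

The statements also gain a little. Theorem 1 holds under any coupling. The constants in Theorem 3 are explicit and independent of the initial state, which gives a steady-state corollary. As in [1], nothing is claimed about uniqueness of fluid solutions, or about stability when $\lambda\ge1-1/d$.

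Several ingredients are borrowed. Taking limits of the allocation together with the state is standard for queueing networks [3], and appears for load balancing in [6]. Relaxing a discontinuous drift to a convex set of velocities is the differential-inclusion approach of [5, 7]. The fact that a nonnegative function has zero derivative at its zeros is used in [4] and in [1]. Diagonal sums in the fixed-point equations, and the mean queue length as a Lyapunov function, also appear in [1]. No result of these papers is assumed below.

## 3. The routing rule determines the drift

Call $a\in\mathbb R^{\mathcal T}$ *admissible at* $x\in\mathcal S$ if $a\ge0$, $\sum_s a_s=\lambda$, and
$$w_k\,a_{ij}=0\quad(k<j),\qquad x_{kj}\,a_{ij}-x_{ij}\,a_{kj}=0\quad(i,k\le j).\tag{3}$$
The first family of identities says that lower records have priority. The second says that ties are broken uniformly. We write (3) as $\Phi(x,a)=0$, where the map $\Phi$ is **bilinear**.

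Equivalently, (3) says that $a$ vanishes on the columns $j>m$, and that $a_{im}=\nu x_{im}$ for some $\nu\ge0$ and all $i$. It puts no constraint on the empty columns $j<m$. The rates in those columns are fixed by the requirement that the columns stay empty.

**Lemma 1.** *Let $x\in\mathcal S$, and let $z\in\mathbb R^{\mathcal T}$ vanish on the columns $j<m$. Then $z=b(x)$ if and only if $z=Lx+Ba$ for some $a$ admissible at $x$. Any such $a$ is given by*
$$a_{ij}=\begin{cases}c_j\,1_{i=j},&j<m,\\ \rho_{m-1}\,x_{im}/w_m,&j=m,\\ 0,&j>m.\end{cases}\tag{4}$$

*Proof.* First, if $\rho_{m-1}\ge0$, then the vector (4) is admissible and equals $\hat a(x)$. Indeed, $\rho_j$ is nonincreasing in $j$, so $(\mathcal R_j,\mathcal G_j)$ equals $(\rho_j,c_j)$ for $j<m$ and $(0,0)$ for $j\ge m$. Now substitute into (2).

Suppose $z=Lx+Ba$ with $a$ admissible. For $j<m$, both $x$ and $z$ vanish on column $j$, so (1) reads
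$$a_{ij}=a_{i-1,j-1}+1_{i=j}\,\delta v_i.$$
Iterating gives the first line of (4). The remaining rate $\lambda-\sum_{j<m}c_j=\rho_{m-1}$ goes to column $m$, in proportion to $x_{im}$. Hence $\rho_{m-1}\ge0$ and (4) holds. So $a=\hat a(x)$ and $z=b(x)$.

Conversely, suppose $z=b(x)$. It suffices to show that $\rho_{m-1}\ge0$. If not, let $n<m$ be the least index with $\rho_n<0$. If $n=0$, then $z_{00}=\delta v_0-\lambda=-\rho_0>0$. If $n\ge1$, then $\hat a_{n-1,n-1}=c_{n-1}$ and $\hat a_{nn}=0$, so
$$z_{nn}=\delta v_n+c_{n-1}=c_n=\rho_{n-1}-\rho_n>0.$$
Both cases contradict $z_{nn}=0$. ∎

If a path in $\mathcal S$ is differentiable at $t>0$, then every coordinate that vanishes at $t$ has a minimum there, so its derivative is zero. Lemma 1 therefore applies with $z=\dot x(t)$, and gives the following criterion.

> **(F)** An absolutely continuous path in $\mathcal S$ is a fluid solution if and only if, for almost every $t$, we have $\dot x(t)=Lx(t)+Ba(t)$ for some $a(t)$ admissible at $x(t)$.

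Theorem 1 needs only the "if" direction.

## 4. Proof of Theorem 1

**Step 1: the routing rates are almost admissible.** Let $a^N_s(t)$ be $\lambda$ times the probability that a job arriving in state $X^N(t)$ is sent to a server whose type, after the sampling, is $s$. Then $a^N\ge0$ and $\sum_s a^N_s=\lambda$.

Let $Y$ be the random state after the $d$ samples. Given $Y$, the job goes to type $(i,j)$ with probability $\pi_{ij}(Y)=1_{j=m(Y)}Y_{ij}/w_j(Y)$. Thus $a^N(t)=\lambda\,\mathbb E[\pi(Y)\mid X^N(t)]$ and $\Phi(Y,\pi(Y))=0$. Since $\|Y-X^N(t)\|_1\le2d/N$, bilinearity gives
$$\Phi(X^N(t),a^N(t))=\lambda\,\mathbb E\big[\Phi(X^N(t)-Y,\pi(Y))\mid X^N(t)\big]=O(1/N),\tag{5}$$
uniformly in the state.

**Step 2: the noise vanishes.** Let $K$ be a counting process with intensity $Nk(t)$, where $0\le k\le1$. For each $\theta$, the process $\exp\big(\theta K(t)-(e^\theta-1)N\int_0^tk\big)$ is a martingale of mean one. Also $e^\theta-1-\theta\le\theta^2$ for $|\theta|\le1$. For $0<\eta\le2T$, Doob's maximal inequality with $\theta=\pm\eta/(2T)$ therefore gives
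$$\mathbb P\Big(\sup_{t\le T}\Big|\frac{K(t)}N-\int_0^tk\Big|\ge\eta\Big)\le2e^{-N\eta^2/(4T)}.\tag{6}$$

For each type $s=(i,j)$, apply (6) to the following counts.

| Event counted | $k(t)$ | Change in $NX^N$ |
|---|---|---|
| departure from type $s$, for $i\ge1$ | $X^N_s$ | $e_{i-1,j}-e_s$ |
| the $p$-th sample of an arrival has type $s$ when drawn, for $p=1,\dots,d$ | $\lambda X^N_s+O(1/N)$ | $e_{ii}-e_s$ |
| job sent to type $s$ | $a^N_s$ | $e_{\sigma(s)}-e_s$ |

The $O(1/N)$ term accounts for the fewer than $d$ servers already sampled at the same arrival. These counts describe every change of $X^N$, and their number does not depend on $N$. The bound (6) is summable in $N$. By the Borel–Cantelli lemma,
$$X^N(t)=X^N(0)+\int_0^t\big(LX^N+Ba^N\big)\,du+E^N(t),\tag{7}$$
where almost surely $E^N\to0$ uniformly on compact intervals. Fix an outcome for which this holds.

**Step 3: pass to the limit.** The integrands in (7) are uniformly bounded and $\mathcal S$ is compact. By the Arzelà–Ascoli theorem, every subsequence of $(X^N)$ has a further subsequence that converges uniformly on compact intervals.

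Let $x$ be such a limit, and fix $T$. The functions $a^N$ are bounded, so along a further subsequence they converge weakly in $L^2([0,T];\mathbb R^{\mathcal T})$ to some $a$. Then (7) gives
$$x(t)=x(0)+\int_0^t(Lx+Ba)\,du\qquad(t\le T).$$
Weak convergence preserves $a\ge0$ and $\sum_s a_s=\lambda$ almost everywhere. By bilinearity,
$$\Phi(X^N,a^N)=\Phi(X^N-x,a^N)+\Phi(x,a^N).$$
The first term on the right tends to zero uniformly, and the second tends weakly to $\Phi(x,a)$. By (5), $\Phi(x,a)=0$ almost everywhere.

So $a(t)$ is admissible at $x(t)$ for almost every $t\le T$. Since $T$ is arbitrary, (F) shows that $x$ is a fluid solution. ∎

## 5. Proof of Theorem 2

By Lemma 1 with $z=0$, a point $x$ is a fixed point if and only if $Lx+Ba=0$ for some $a$ admissible at $x$. Put $q=1/(1+\delta)$. Then $j^\star$ is the unique integer $n$ with
$$q^{n+1}<1-\lambda\le q^n.\tag{8}$$

Sampling does not change queue lengths, and a job is lost only at type $(I,I)$. So for every admissible $a$,
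$$\sum_{(i,j)}i\,(Lx+Ba)_{ij}=\lambda-a_{II}-(1-v_0).\tag{9}$$

Lemma 1, identity (9) and the next lemma are purely algebraic. They hold for all $\delta>0$ and $\lambda\ge0$, without the relation $\delta=\lambda d$. We use this in the existence proof.

**Lemma 2.** *Suppose $Lx+Ba=0$ with $a$ admissible at $x$, and write $a_{im}=\nu x_{im}$. If $m=I$, then $1-\lambda\le q^I$. If $m<I$, then $x$ is supported on columns $m$ and $m+1$, it is determined by $(\lambda,\delta,m)$, and*
$$\delta x_{0,m+1}=q^m-(1-\lambda),\qquad \delta x_{0m}=(1+\delta)(1-\lambda)-q^m>0.\tag{10}$$
*If $1\le m<I$, then also*
$$P_m(\nu)\,x_{0m}=1-q,\qquad\text{where }P_m(\nu)=(1+\nu)(\delta+\nu)(1+\delta+\nu)^{m-1}.\tag{11}$$

*Proof.* *Support.* Take the inner product of $Lx+Ba=0$ with $f(i,j)=(i+j)1_{j\ge m+2}$. Jobs are sent only to columns $j\le m$, so they do not change $f$. Service and sampling never increase $f$. At a type with $j\ge m+2$, service strictly decreases $f$ if $i>0$, and sampling does so if $i=0$. Hence $x$ vanishes on all these types.

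*Gaps.* Call $j-i$ the *gap* of type $(i,j)$, and let $y_k$ be the mass of the types with gap at least $k$. Service raises the gap by one, and sampling resets it to zero. Receiving a job leaves the gap unchanged, except in column $I$, where it may lower it.

For $1\le k\le m$, every server with gap $k-1$ is busy, because its record is at least $m$. So mass enters the set $\{\text{gap}\ge k\}$ at rate $y_{k-1}-y_k$. It leaves at rate at least $\delta y_k$, and at exactly that rate if $m<I$. Since $y_0=1$,
$$y_k\le q^k\quad(0\le k\le m),\qquad\text{with equality if }m<I.\tag{12}$$

If $m=I$, then (9) and (12) give $1-\lambda\le v_0=y_I\le q^I$, as claimed. From now on let $m<I$.

*Idle servers.* Now $a_{II}=0$, so (9) gives $x_{0m}+x_{0,m+1}=1-\lambda$. Coordinate $(0,m+1)$ of (1) gives $x_{1,m+1}=\delta x_{0,m+1}$. Hence
$$q^m=y_m=x_{0m}+x_{0,m+1}+x_{1,m+1}=1-\lambda+\delta x_{0,m+1}.$$
This yields both equalities in (10). If $m=0$, it determines $x$, and $x_{00}=w_0>0$, so we are done.

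*Column $m$, for $m\ge1$.* By (4), $a_{i-1,m-1}=0$ for $i<m$. So coordinates $(i,m)$ and $(m+1,m+1)$ of (1) give
$$x_{i+1,m}=(1_{i>0}+\delta+\nu)\,x_{im}\quad(i<m),\qquad x_{m+1,m+1}=\nu x_{mm}.\tag{13}$$
Since $w_m>0$, we get $x_{0m}>0$. By (12) and (13), the mass with gap zero is
$$1-q=(1+\nu)x_{mm}=P_m(\nu)\,x_{0m},$$
which is (11).

As $P_m$ is strictly increasing on $[0,\infty)$, equations (10) and (11) determine $\nu$. Then (13) determines column $m$. In column $m+1$ we already know the entries with $i=0,1$. The others are $x_{m+1-k,m+1}=q^k-q^{k+1}-x_{m-k,m}$ for $0\le k<m$. ∎

**Uniqueness.** Let $x$ be a fixed point. Since $I>j^\star$, (8) gives $q^I<1-\lambda$, so $m<I$. By (10), $q^{m+1}<1-\lambda\le q^m$, so $m=j^\star$. Lemma 2 now gives uniqueness and all the stated properties.

**Existence.** The case $j^\star=0$ is the case $\lambda<1-1/d$. There the vector
$$x^\star=(1-\lambda-1/d)\,e_{00}+(1/d)\,e_{01}+\lambda\,e_{11}\tag{14}$$
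satisfies $Lx^\star+\lambda(e_{11}-e_{00})=0$, and $a=\lambda e_{00}$ is admissible at $x^\star$.

Now let $m=j^\star\ge1$, and put $\xi=\big((1+\delta)(1-\lambda)-q^m\big)/\delta$. By (8), $\xi>0$ and
$$P_m(0)\,\xi=(1-\lambda)q^{-m}-q\le1-q.$$
So there is a $\nu\ge0$ with $P_m(\nu)\,\xi=1-q$.

Consider the Markov chain on the types in columns $m$ and $m+1$ with these transitions:

- $(i,j)\to(i-1,j)$ at rate $1$, if $i\ge1$;
- $(i,j)\to(\max(i,m),\max(i,m))$ at rate $\delta$;
- $(i,m)\to(i+1,m+1)$ at rate $\nu$.

Let $x$ be a stationary law. The state $(m,m)$ is reachable from every state, so $x_{mm}>0$ and $m(x)=m$. Put $a_{jj}=c_j$ for $j<m$, put $a_{im}=\nu x_{im}$, and let $a=0$ elsewhere. Telescoping gives
$$\sum_{j<m}c_j(e_{j+1,j+1}-e_{jj})=\delta\sum_{i<m}v_i(e_{mm}-e_{ii}).$$
So the stationarity equation of the chain is exactly $Lx+Ba=0$.

The vector $a$ is admissible at $x$ for the arrival rate $\lambda'=\sum_s a_s$. Apply Lemma 2 with parameters $(\lambda',\delta)$. Equation (11) gives $x_{0m}=\xi$, and then (10) gives $\lambda'=\lambda$. So $x$ is a fixed point. ∎

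**Remark.** For $j^\star\ge1$, we have $\nu=0$ exactly when $1-\lambda=q^{j^\star}$. By (13) and (14), the largest queue length with positive mass under $x^\star$ is therefore $\lceil-\log(1-\lambda)/\log(1+\lambda d)\rceil$. This is the tight bound announced in the abstract of [1].

## 6. Proof of Theorem 3

Let $\varepsilon=1-\lambda-1/d>0$, so that $x^\star$ is given by (14). For a fluid solution $x$, consider the closed set
$$J=\{t\ge0:v_0(t)\le1/d\}.$$
Outside $J$ we have $\rho_j<0$ for all $j\ge0$. All $\mathcal R_j$ and $\mathcal G_j$ then vanish, and
$$\dot x=Lx+\lambda(e_{11}-e_{00})=L(x-x^\star).\tag{15}$$

**The set $J$ is empty or an interval of length at most $I/\varepsilon$.** Outside $J$ the path is smooth, with $\dot v_0=v_1-\lambda$ and $\dot v_1=\lambda-v_1+v_2$. Hence
$$\frac{d}{dt}\big(e^t\dot v_0\big)=e^tv_2\ge0.$$
So on an interval disjoint from $J$, the derivative $\dot v_0$ cannot be positive at one time and negative at a later time. Thus $v_0$ cannot rise from $1/d$ and then return to $1/d$, and $J$ is connected.

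By (F) and (9), the mean queue length $\sum_i iv_i$ has derivative at most $\lambda-1+1/d=-\varepsilon$ almost everywhere on $J$. It takes values in $[0,I]$, so $J$ has length at most $I/\varepsilon$.

**The linear flow converges exponentially.** For $y\in\mathcal S$, the vector $e^{tL}y$ is the law at time $t$ of a single server with initial law $y$ that is served and sampled but receives no jobs. This server is absorbed at $(0,0)$ after at most $I$ services followed by one sample. Let $\tau$ be a sum of independent exponential variables, $I$ of rate $1$ and one of rate $\delta$. By Markov's inequality,
$$\|e^{tL}(y-x^\star)\|_1\le2\,\mathbb P(\tau>t)\le Ce^{-\beta t},\qquad C=\frac{2\delta}{(1-\beta)^I(\delta-\beta)}\ge2.\tag{16}$$

**Conclusion.** If $J$ is empty, (15) and (16) give the bound with constant $C$. Otherwise write $J=[t_0,t_1]$. Applying (16) on $[0,t_0]$ gives
$$\varepsilon\le(1-\lambda)-v_0(t_0)\le\|x(t_0)-x^\star\|_1\le Ce^{-\beta t_0}.$$
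Hence $e^{\beta t_1}\le(C/\varepsilon)e^{\beta I/\varepsilon}$.

Applying (16) from time $t_1$ gives $\|x(t)-x^\star\|_1\le Ce^{-\beta(t-t_1)}$ for $t\ge t_1$. The same bound is trivial for $t<t_1$, because $C\ge2$. So in all cases the theorem holds with
$$\alpha=C^2\varepsilon^{-1}e^{\beta I/\varepsilon}.\qquad∎$$

**Corollary (no waiting in steady state).** *Let $\lambda<1-1/d$ and let each $X^N$ be stationary. Then $X^N(0)\to x^\star$ in probability, and the probability that an arriving job is sent to an idle server tends to one.*

*Proof.* By Theorems 1 and 3, for each $t$ we have $\limsup_N\|X^N(t)-x^\star\|_1\le\alpha e^{-\beta t}$ almost surely. Since $X^N(t)$ has the law of $X^N(0)$ and $t$ is arbitrary, the first claim follows. A job that arrives when $X^N_{00}>0$ is sent to an idle server. Poisson arrivals see the stationary law, and $x^\star_{00}=\varepsilon>0$, so the second claim follows. ∎

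## References

[1] J. Anselmi and F. Dufour, Power-of-$d$-choices with memory: fluid limit and optimality, *Math. Oper. Res.* 45 (2020), 862–888. arXiv:1802.06566, whose numbering we follow.

[2] M. van der Boor, S. Borst and J. van Leeuwaarden, Hyper-scalable JSQ with sparse feedback, *Proc. ACM Meas. Anal. Comput. Syst.* 3 (2019), Article 4. arXiv:1903.02337.

[3] J. G. Dai, On positive Harris recurrence of multiclass queueing networks: a unified approach via fluid limit models, *Ann. Appl. Probab.* 5 (1995), 49–77.

[4] J. G. Dai and G. Weiss, Stability and instability of fluid models for reentrant lines, *Math. Oper. Res.* 21 (1996), 115–134.

[5] N. Gast and B. Gaujal, Markov chains with discontinuous drifts have differential inclusion limits, *Performance Evaluation* 69 (2012), 623–642.

[6] D. Goldsztajn, S. Borst and J. van Leeuwaarden, Utility maximizing load balancing policies, arXiv:2112.08958.

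[7] G. Roth and W. H. Sandholm, Stochastic approximations with constant step size and differential inclusions, *SIAM J. Control Optim.* 51 (2013), 525–555.
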